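# Cross-border order books on an arbitrary network: a limit theorem with state-dependent matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreher and Milbradt proved a high-frequency limit theorem for two national limit order books joined by one line of limited capacity. They left open the case of more countries, with matching that depends on the queues and the remaining capacities. We prove the limit theorem for any number of countries, any network and any feasible locally Lipschitz matching rule. The limiting order flow need not be Brownian, or even a semimartingale. The finite variation of cross-border trade, known for two countries, persists for a large class of rules but can fail for three countries. For discontinuous rules the limit theorem itself can fail.

## 1. Introduction

### Known results

Cont and de Larrard [CL] obtained the diffusion limit of the best bid and ask queues of one order book. Kreher and Milbradt [KM, Theorems 2.4 and 6.1] treated two books with limited transmission capacity. If the order flow converges to a Brownian motion with drift, their market converges to a process that switches between a coupled and a decoupled regime. Its net cross-border volume has finite variation. To my knowledge this is the strongest result for such markets.

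Section 7 of [KM] asks about more countries. The authors note that a fixed reflection matrix is easy to handle. They leave open the case where the matrix depends on the queues and the available capacities, and hence on the reflection process itself.

The reflection problem alone has been studied in several settings:

- Harrison and Reiman [HR] treat matrices $I-P^\top$ with $P$ constant and of spectral radius below one.
- Ramanan [R] and Ramanan and Reiman [RR] treat the constant singular matrix of generalized processor sharing.
- Baker, Hambly and Jettkant [BHJ] treat any constant $P\ge0$ with Brownian input, up to a breakdown time.
- Shashiashvili [S] and Ramasubramanian [Ra] allow state dependence when $P$ is dominated by a matrix of spectral radius below one.

In our market $P$ is state dependent and has spectral radius one. It need not have a limit at the states where prices change, and the market has to be followed through those states.

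### What is new

Theorem 1 settles the open case for locally Lipschitz rules, and contains the main theorem of [KM]. Their two regimes are replaced by price zones that split along saturated cuts and merge again. The order flow may have stochastic volatility and a long-memory component. Theorem 2 gives a criterion for finite variation of cross-border trade, and an example where the variation is infinite. Proposition 3 shows that the regularity assumption on the rule cannot be dropped.

The proof in [KM] goes through the assertion that two queues are never empty together between price changes (see the proof of their Lemma A.8). We cannot use this, because reflected Brownian motions can visit corners. They do so already under normal reflection with positive correlation [VW, Theorem 2.2]. We use instead an oscillation bound valid for every rule (Lemma 5) and a multiscale argument that excludes ambiguous price changes (Proposition 10).

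The decomposition at price changes follows [CL, KM]. The uniqueness proof is a local version of the variation method of [S, Ra].

## 2. Model and results

### States

Let $V=\{1,\dots,N\}$ be the countries. Let $\kappa_{ij}\in[0,\infty)$ be the capacity from $i$ to $j$, and $\delta>0$ the tick size. Queues are indexed by $\alpha=(\sigma,i)\in\mathcal I=\{a,b\}\times V$, where $a$ means ask and $b$ means bid. The side opposite to $\sigma$ is $\bar\sigma$. For $v\in\mathbb R^{\mathcal I}$ write $v^\sigma(S)=\sum_{i\in S}v^\sigma_i$. The maximum norm is $|\cdot|$.

A *state* $z=(p,q,y)$ consists of bid prices $p\in(\delta\mathbb Z)^V$, queues $q\in[0,\infty)^{\mathcal I}$ and net imports $y\in\mathbb R^V$. As in [KM], every spread is one tick. We require that some flow $f_{ij}=-f_{ji}$ satisfies

$$f_{ij}\le\kappa_{ij},\qquad y_i=\sum_j f_{ji},\qquad f_{ij}=\kappa_{ij}\ \text{ whenever } p_i<p_j. \tag{1}$$

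The states form a closed set $\mathcal Z$. A *zone* is a level set of $p$.

Let $r_{ij}=\kappa_{ij}-f_{ij}$ be the residual capacity and $r(S,S')=\sum_{i\in S,j\in S'}r_{ij}$. For a subset $S$ of a zone $W$ put

$$s^a(S)=r(W\setminus S,S),\qquad s^b(S)=r(S,W\setminus S).$$

Let $U$ be the set of countries priced above $W$. By (1), $s^a(S)$ is the total capacity into $U\cup S$ minus $\sum_{i\in U\cup S}y_i$. Also $s^b(S)=s^a(W\setminus S)$. So for fixed $p$ both are affine in $y$ and do not depend on the choice of $f$.

For $i\ne j$ in the same zone $W$ put

$$c^\sigma_{ij}=\min\{s^\sigma(S): i\in S\subset W\setminus\{j\}\}.$$

Put $c^\sigma_{ii}=\infty$, and $c^\sigma_{ij}=0$ across zones. By the max-flow min-cut theorem, $c^a_{ij}$ is the volume that can still be sent from $j$ to $i$ inside the zone, and $c^b_{ij}$ the volume from $i$ to $j$. Such a transfer preserves (1). Note that $c^\sigma_{ik}\ge\min(c^\sigma_{ij},c^\sigma_{jk})$.

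For a nonempty subset $S$ of a zone, define the *depth* and the minimal depth by

$$D^\sigma_S(z)=q^\sigma(S)+s^\sigma(S),\qquad m(z)=\min_{\sigma,S}D^\sigma_S(z).$$

The pair $(\sigma,S)$ is *exhausted* if $D^\sigma_S=0$. The state is *regular* if $m(z)>0$.

A *price change* at an exhausted pair $(\sigma,S)$ moves the prices in $S$ by one tick, up if $\sigma=a$ and down if $\sigma=b$. It gives the $2|S|$ queues of $S$ new positive values and changes nothing else.

### Matching rules

A *rule* assigns stochastic $N\times N$ matrices $P^a(z),P^b(z)$ to each regular state. We combine them into a block-diagonal matrix $P(z)$ on $\mathcal I$. A market order that finds queue $\alpha$ empty is forwarded to $\beta$ with probability $P_{\alpha\beta}(z)$. The rule is *admissible* if:

- **(R1)** $P^\sigma_{ij}(z)=0$ whenever $c^\sigma_{ij}(z)=0$;
- **(R2)** from every queue, the Markov chain $P(z)$ reaches a nonempty queue almost surely;
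- **(R3)** $P$ is locally Lipschitz on the set of regular states.

No bound is imposed on the Lipschitz constant as $m(z)\to0$. For finite variation we use a strengthening of (R2):

- **(R4)** there is $\vartheta>0$ such that $\sum_{\beta:\,q_\beta\ge\vartheta m(z)}P_{\alpha\beta}(z)\ge\vartheta$ whenever $z$ is regular and $q_\alpha=0$.

Here are three examples, with rows normalized and fixed weights $w_{ij}>0$:

$$\text{(E1) } P^\sigma_{ij}\propto\min(q^\sigma_j,c^\sigma_{ij}),\qquad \text{(E2) } P^\sigma_{ij}\propto w_{ij}\min(c^\sigma_{ij},m),\qquad \text{(E3) } P^\sigma_{ij}\propto\min(c^\sigma_{ij},1).$$

Rule (E1) is pro-rata matching against the accessible volume. Rule (E2) is a constant matrix on a zone as long as capacity is ample. By Lemma 4(i) below, for each $(\sigma,i)$ some $j$ has $\min(q^\sigma_j,c^\sigma_{ij})\ge m/N$. Hence all three rules are admissible, and (E1) and (E2) satisfy (R4).

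### The microscopic market

Orders have size $\Delta_n\to0$. As in [KM], the capacities, initial queues and initial net imports are multiples of $\Delta_n$.

The *order flow* $X^n$ is a càdlàg step function with $X^n(0)=0$ and finitely many jumps on bounded intervals. A jump $+\Delta_ne_\alpha$ is a limit order at $\alpha$, and a jump $-\Delta_ne_\alpha$ is a market order. There are no other jumps. Arrival times are arbitrary. The state $Z^n$ evolves as follows.

1. A limit order joins its queue. A market order is executed against its own queue if that queue is nonempty.

2. Suppose a market order finds $(\sigma,i)$ empty in a regular state $z$. Run the chain $P^\sigma(z)$ from $i$ until it reaches some $j$ with $q^\sigma_j>0$. Its steps, called *draws*, use fresh independent randomness. Then $q^\sigma_j$ decreases by $\Delta_n$, and $y$ changes by $\pm\Delta_n(e_i-e_j)$, with the plus sign for $\sigma=a$. This is feasible, because $c^\sigma_{ij}$ is a positive multiple of $\Delta_n$ by (R1).

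3. In a non-regular state, such an order may be matched with any $j$ for which $q^\sigma_j>0$ and $c^\sigma_{ij}>0$. Price changes may be made at any exhausted pairs, just before or just after an order is processed. If an order has no feasible counterparty, price changes must be made until it has one. This is possible by Lemma 4(i).

We call the choices in item 3 the *convention*. They may depend measurably on the data and the past, but not on future draws. Each price change reduces the number of empty queues, so only finitely many occur at one time.

New queue values are determined by marks $\xi^n_1,\xi^n_2,\dots$ in a Polish space $\Xi$ and by continuous maps

$$\Phi^{\sigma,S}:\mathcal Z\times\Xi\to(0,\infty)^{\{a,b\}\times S}.$$

We assume that all components of $\Phi^{\sigma,S}(z,\xi)$ are at least $\chi(\xi)$, for a Borel function $\chi>0$. At the $k$-th price change the new values are positive multiples of $\Delta_n$ within $\varepsilon_n$ of $\Phi^{\sigma,S}(z',\xi^n_k)$. Here $z'$ is a state within $\varepsilon_n$ of the current one, and $\varepsilon_n\to0$.

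**Assumption (A).** The data converge in law:

$$(Z^n(0),X^n,(\xi^n_k)_k)\Rightarrow(Z(0),X,(\xi_k)_k).$$

The state $Z(0)$ is regular and the $\xi_k$ are i.i.d. For some filtration satisfying the usual conditions, $Z(0)$ and the $\xi_k$ are $\mathcal F_0$-measurable and $X=M+A$, where:

- $M$ is a continuous local martingale with $d\langle M\rangle_t=\Sigma_t\,dt$, and $\Sigma,\Sigma^{-1}$ are almost surely locally bounded;
- $A$ is adapted and almost surely locally Hölder of some order greater than $1/2$.

This includes mixed fractional Brownian motion with Hurst index above $1/2$, proposed as a model of order flow in [MORS].

### The limit

Let $z=(p,q,y)$ be regular, and let $x$ be continuous with $x(0)=0$. The *reflection problem* for $(z,x)$ asks for a continuous path $Z=(p,Q,Y)$ of regular states and continuous nondecreasing functions $L_\alpha$, starting at $0$, such that

$$Q=q+x+u,\qquad Y=y+u^a-u^b, \tag{2}$$

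$$u(t)=\int_0^t\big(I-P(Z(s))^\top\big)\,dL(s),\qquad \int Q_\alpha\,dL_\alpha=0\quad(\alpha\in\mathcal I). \tag{3}$$

Thus $u_\alpha$ is the net volume that queue $\alpha$ has obtained from abroad. Through $Y$, the reflection matrix depends on the past reflection.

The limit market is built in *epochs*. Put $\tau_0=0$. From time $\tau_{k-1}$, solve the reflection problem for $Z(\tau_{k-1})$ and $X(\tau_{k-1}+\cdot)-X(\tau_{k-1})$, up to the time $\tau_k$ at which $m(Z)$ reaches zero. If $\tau_k<\infty$, make a price change at the exhausted pair $(\sigma,S)$, with new queues $\Phi^{\sigma,S}(Z(\tau_k-),\xi_k)$.

**Theorem 1.** *Assume (A). For every network and every admissible rule the following hold.*

*(a) The limit market is almost surely well defined. Each reflection problem has a unique solution. At each finite $\tau_k$, $k\ge1$, the left limit of $Z$ exists and has exactly one exhausted pair, and $Z(\tau_k)$ is regular. Moreover $\tau_k\to\infty$.*

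*(b) For every convention, $(X^n,Z^n)\Rightarrow(X,Z)$ in the Skorokhod $J_1$ topology on $[0,\infty)$.*

**Theorem 2.** *(a) If in addition (R4) holds and $A$ is locally Lipschitz, then $L$ is almost surely bounded on every finite epoch. Hence $Y$ is continuous and of locally finite variation, and $Z$ is a semimartingale.*

*(b) There is a market with $N=3$, rule (E3) and standard Brownian $X$ in which $Y$ has infinite variation on $[0,1]$ with positive probability. In this market $Y$ is not a semimartingale.*

**Proposition 3.** *For $N=4$ there are a fixed-priority rule satisfying (R1) and (R2), and data satisfying (A), for which $(X^n,Z^n)$ does not converge in law.*

**The case of [KM].** Take $V=\{F,G\}$, $\kappa_{GF}=\kappa_+$, $\kappa_{FG}=\kappa_-$, rule (E1) and $\xi_k=(\epsilon^+_k,\epsilon^-_k)$. Their capacity process is $Y_F$. Their convention changes the price at once when a whole zone is exhausted, and otherwise waits for a blocked order. Their Assumptions 1–4 and Proposition 2.1 give (A) and our conditions on the new queues.

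When the two prices agree, (3) is reflection with matrix $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. When they differ, there is no reflection and $Y$ is constant. So Theorems 1 and 2(a) contain [KM, Theorem 2.4].

## 3. Two deterministic lemmas

**Lemma 4.** *(i) For every state and every $(\sigma,i)$ there is $S\ni i$ with $D^\sigma_S\le\sum_j\min(q^\sigma_j,c^\sigma_{ij})$.*

*(ii) A price change at an exhausted pair produces a state. If no other pair was exhausted, the new state is regular.*

*Proof.* (i) Let $W$ be the zone of $i$, and let $J=\{j\in W:c^\sigma_{ij}<q^\sigma_j\}$. For $j\in J$ choose a set $S_j$ attaining the minimum that defines $c^\sigma_{ij}$. Put $S=W\cap\bigcap_{j\in J}S_j$. Then $i\in S\subset W\setminus J$. An arc in $W$ that enters (or leaves) $S$ enters (or leaves) some $S_j$. Hence

$$D^\sigma_S\le\sum_{j\in W\setminus J}q^\sigma_j+\sum_{j\in J}c^\sigma_{ij},$$

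which is the claim.

(ii) By symmetry let the pair be $(a,S)$, with $S$ in the zone $W$. The only new strict price inequalities are between $W\setminus S$ and $S$. Since $r(W\setminus S,S)=0$, the same $f$ still satisfies (1).

Let $W_+$ be the old zone one tick above $W$, possibly empty. The new zones are $W\setminus S$ and $W_+\cup S$, and the others are unchanged. Sets meeting $S$ now have positive depths. The depths of subsets of $W_+$ have not decreased.

For $\emptyset\ne S'\subset W\setminus S$, use $q^a(S)=r(W\setminus S,S)=0$. It shows that the new $D^a_{S'}$ is the old $D^a_{S\cup S'}$, and the new $D^b_{S'}$ is the old $D^b_{S'}$. Both are positive. ∎

Between price changes the microscopic market also satisfies (2), with $u$ defined by the first equation. Write

$$d_\alpha(s,t)=\sup_{s\le t'\le t}\big(x_\alpha(s)-x_\alpha(t')\big),\qquad \operatorname{osc}(x;s,t)=\sup_{t',t''\in[s,t]}|x(t')-x(t'')|,$$

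and $[g]_s^t=g(t)-g(s)$.

**Lemma 5.** *Consider a solution of the reflection problem on $[s,t]$, or a microscopic market with order flow $x$ and no price change in $(s,t]$. For every $\sigma$ and $S\subset V$,*

$$\big|[u^\sigma(S)]_s^t\big|\le\sum_{i\in V}d_{(\sigma,i)}(s,t),\qquad |Z(t)-Z(s)|\le2N\operatorname{osc}(x;s,t). \tag{4}$$

*If $S$ lies in a zone, then*

$$[D^\sigma_S(Z)]_s^t=[x^\sigma(S)]_s^t+[u^{\bar\sigma}(S)]_s^t. \tag{5}$$

*Finally, $u^\sigma$ is constant while all $\sigma$-queues are positive.*

*Proof.* In both settings $u^\sigma(W)=0$ for every zone $W$, and $u_\alpha$ increases only when $Q_\alpha=0$. This gives the last assertion.

If $u_\alpha(t)>u_\alpha(s)$, there is $t'\in(s,t]$ with $Q_\alpha(t')=0$ and $u_\alpha(t)\le u_\alpha(t')$. Then

$$[u_\alpha]_s^t\le-Q_\alpha(s)+x_\alpha(s)-x_\alpha(t')\le d_\alpha(s,t).$$

So $[u_\alpha]_s^t\le d_\alpha(s,t)$ in all cases. Sum this over $S$ and over $V\setminus S$, and use $u^\sigma(V)=0$. This gives the first bound in (4), and (2) gives the second.

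Since the net import of each zone is constant, $s^\sigma(S)$ has the same increments as $u^{\bar\sigma}(S)-u^\sigma(S)$. Adding the increment of $Q^\sigma(S)$ gives (5). ∎

## 4. Between price changes

The next inequality is due to Shashiashvili [S]. We include a short proof. Write $\operatorname{Var}_t$ for total variation on $[0,t]$.

**Lemma 6.** *Let $Q=w+L$ and $Q'=w'+L'$ be continuous, real and nonnegative, with $Q(0)=Q'(0)$. Let $L,L'$ be continuous and nondecreasing, with $\int Q\,dL=\int Q'\,dL'=0$. If $w-w'$ has finite variation, then $\operatorname{Var}_t(L-L')\le\operatorname{Var}_t(w-w')$.*

*Proof.* The function $G=Q-Q'$ is continuous and of finite variation. So $1_{\{G=0\}}dG=0$ and $d|G|=\operatorname{sgn}(G)\,dG$. We have $dL=0$ on $\{G>0\}$ and $dL'=0$ on $\{G<0\}$. Hence

$$0\le|G(t)|\le\int_0^t1_{\{G\ne0\}}|d(w-w')|-\int_0^t1_{\{G\ne0\}}|d(L-L')|.$$

On $\{G=0\}$ we have $d(L-L')=-d(w-w')$. Add the two contributions. ∎

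**Local weights.** Let $z_0$ be regular, and let $\mathcal I_0$ be its set of empty queues. Let $h_\alpha$ be the expected number of steps that the chain $P(z_0)$ needs to leave $\mathcal I_0$ from $\alpha$. By (R2), $h$ is finite. It vanishes off $\mathcal I_0$, and $h-P(z_0)h=1$ on $\mathcal I_0$.

So $z_0$ has a neighbourhood $O$ of regular states on which $P$ is Lipschitz, all queues outside $\mathcal I_0$ are positive, and

$$h_\alpha-(P(z')h)_\alpha\ge\tfrac12\qquad(z'\in O,\ \alpha\in\mathcal I_0). \tag{6}$$

An *approximation* of $(z,x)$ is a sequence of deterministic microscopic initial states $z_n\to z$ and order flows $x_n\to x$ locally uniformly. Approximations always exist. For $z_n$, round $q$ and a flow in (1) towards zero to multiples of $\Delta_n$; saturated lines stay saturated. For $x_n$, round $x$ on a fine time grid and join successive values by coordinatewise monotone steps of size $\Delta_n$.

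Let $\tau^n$ be the time of the first microscopic price change.

**Proposition 7.** *Let $z$ be regular, and let $x$ be continuous with $x(0)=0$.*

*(i) There is $\tau\in(0,\infty]$ such that the reflection problem has a unique solution on $[0,T]$ for every $T<\tau$. If $\tau<\infty$, then $Z(\tau-)$ exists and $m(Z(\tau-))=0$.*

*(ii) For every approximation and every $T<\tau$, we have $\mathbb P(\tau^n>T)\to1$ and $\sup_{[0,T]}|Z^n-Z|\to0$ in probability.*

*(iii) The set $\{(z,x):\tau>T\}$ is open, and on it $Z|_{[0,T]}$ depends continuously on $(z,x)$.*

*Proof.* **Step 1: uniqueness.** By continuity and restarting, it suffices to show that two solutions $(Z,L)$ and $(Z',L')$ agree for a short time. Take $O,\mathcal I_0,h$ for $z_0=z$, and work on an interval on which both solutions stay in $O$. There $L_\alpha=L'_\alpha=0$ for $\alpha\notin\mathcal I_0$. Put

$$F_\beta=\sum_\alpha\int_0^\cdot P_{\alpha\beta}(Z)\,dL_\alpha,\qquad \nu_\alpha=\operatorname{Var}_t(L_\alpha-L'_\alpha),\qquad J(t)=\sum_\alpha\int_0^t|Z-Z'|\,dL_\alpha,$$

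and define $F'$ likewise. Apply Lemma 6 with $w=q_\beta+x_\beta-F_\beta$ and $w'=q_\beta+x_\beta-F'_\beta$. Then use

$$d(F_\beta-F'_\beta)=\sum_\alpha P_{\alpha\beta}(Z')\,d(L_\alpha-L'_\alpha)+\sum_\alpha\big(P_{\alpha\beta}(Z)-P_{\alpha\beta}(Z')\big)\,dL_\alpha$$

together with (6). This gives

$$\sum_\beta h_\beta\nu_\beta\le\sum_\beta h_\beta\operatorname{Var}_t(F_\beta-F'_\beta)\le\sum_{\alpha\in\mathcal I_0}(h_\alpha-\tfrac12)\nu_\alpha+CJ(t).$$

So $\sum_\alpha\nu_\alpha\le2CJ(t)$, and therefore $|Z(t)-Z'(t)|\le C'J(t)$. Gronwall's lemma for the atomless measure $\sum_\alpha dL_\alpha$ gives $Z=Z'$. Then also $L=L'$.

**Step 2: the number of draws.** Fix an approximation, any $T<\infty$, and $0<\varepsilon<m(z)$. Stop the microscopic market at

$$\zeta_n=T\wedge\inf\{t:m(Z^n(t))\le\varepsilon\}.$$

By Lemma 5, for large $n$ the stopped market has no price change and stays in a fixed compact set of regular states. Cover this set by finitely many neighbourhoods $O$ as in (6).

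By (4) and the Lebesgue number lemma, there is a fixed finite partition of $[0,T]$ with the following property for large $n$. On each interval of the partition, $Z^n$ stays in a single $O$, which can be chosen from the state at the left endpoint.

Fix such an interval and the corresponding $h$. Give a draw $\alpha\to\beta$ the value $\Delta_n(h_\alpha-h_\beta)$. By (6), its conditional mean is at least $\Delta_n/2$. The values telescope along the route of each order. Their sum over completed orders is therefore the increment of $h\cdot u^n$. By (4), all partial sums are bounded by a constant independent of $n$.

Apply optional stopping and sum over the partition. This gives

$$\Delta_n\,\mathbb E[\text{number of draws up to }\zeta_n]\le C. \tag{7}$$

**Step 3: compactness.** Let $L^n_\alpha(t)$ be $\Delta_n$ times the number of draws from $\alpha$ up to time $t\wedge\zeta_n$. Then $\int Q^n_\alpha(s-)\,dL^n_\alpha(s)=0$ and

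$$u^n(t)=\int_0^t\big(I-P(Z^n(s-))^\top\big)\,dL^n(s)-e^n(t). \tag{8}$$

Here a draw $\alpha\to\beta'$ contributes $\Delta_n(1_{\{\beta'=\beta\}}-P_{\alpha\beta})$ to $e^n_\beta$. These contributions are martingale differences bounded by $\Delta_n$. By (7) and Doob's inequality, $\mathbb E\sup|e^n|^2\le C\Delta_n$.

Take the scalar product of (8) with $h$. For $s<t$ in one interval of the partition, (4) and (6) give

$$\sum_\alpha[L^n_\alpha]_s^t\le C\operatorname{osc}(x_n;s,t)+C\sup|e^n|. \tag{9}$$

Every subsequence has a further subsequence along which $\sup|e^n|\to0$ almost surely. Fix an outcome where this holds. By (4), (9) and the Arzelà–Ascoli argument, the triples $(Z^n,L^n,\zeta_n)$ are relatively compact for uniform convergence, and the limiting paths are continuous.

For any limit point $(Z,L,\zeta)$, the integrands above converge uniformly and the measures $dL^n_\alpha$ converge weakly. So $(Z,L)$ solves the reflection problem on $[0,\zeta]$. Moreover, either $\zeta=T$ or $m(Z(\zeta))=\varepsilon$.

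**Step 4: conclusions.** Let $\tau$ be the supremum of the times up to which a solution exists. Step 3 shows that $\tau>0$. If $\tau<\infty$, apply Step 3 with $T>\tau$ and arbitrarily small $\varepsilon$. This gives $\inf_{[0,\tau)}m(Z)=0$. By (4), $Z(\tau-)$ exists, and (i) follows.

For $T<\tau$, choose $\varepsilon<\min_{[0,T]}m(Z)$. By uniqueness, every limit point in Step 3 agrees with $Z$. Hence $m(Z^n(\zeta_n))>\varepsilon$, and so $\zeta_n=T$, for large $n$ along the subsequence. This proves (ii).

Suppose (iii) fails at $(z,x)$. Then there are $\eta>0$, inputs $(z_l,x_l)\to(z,x)$ with solutions $\tilde Z_l$, and times $t_l\le T$ within their lifetimes, such that $|\tilde Z_l(t_l)-Z(t_l)|\ge\eta$. If a lifetime is at most $T$, such a time exists because $m(\tilde Z_l)$ tends to zero.

By (ii), choose $n_l\uparrow\infty$ and microscopic data within $1/l$ of $(z_l,x_l)$ such that $|Z^{n_l}(t_l)-\tilde Z_l(t_l)|<\eta/2$ with probability at least $1/2$. These data approximate $(z,x)$, which contradicts (ii). ∎

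By (iii), $\tau$ and $Z$ are Borel functions of $(z,x)$. By uniqueness, the event $\{\tau>t\}$ and the value $Z(t)$ depend on $x$ only through $x|_{[0,t]}$. So for adapted input, $\tau$ is a stopping time and $Z$ is adapted. The same holds for $L$. Indeed, Steps 3 and 4 give $L^n\to L$ as well, so the proof of (iii) also applies to the pair $(Z,L)$.

## 5. Price changes

Call $(z,x)$ *clean* if either $\tau=\infty$ or the following three conditions hold:

- **(C1)** exactly one pair $(\sigma,S)$ is exhausted in $Z(\tau-)$;
- **(C2)** all $\bar\sigma$-queues are positive in $Z(\tau-)$;
- **(C3)** every interval $(\tau,\tau+\eta]$ contains a time $t$ with $[x^\sigma(S)]_\tau^t<0$.

Let $\hat Z^n$ and $\hat Z$ be the paths frozen at the state just before their first price change.

**Proposition 8.** *If $(z,x)$ is clean, then for every approximation and every convention, $\tau^n\to\tau$ and $\hat Z^n\to\hat Z$ locally uniformly, in probability. If $\tau<\infty$, the first microscopic price change is at $(\sigma,S)$ with probability tending to one.*

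*Proof.* For $\tau=\infty$ this is Proposition 7(ii). Otherwise fix a small $\eta>0$ and put $t_0=\tau-\eta$. Then $\mathbb P(\tau^n>t_0)\to1$ and $Z^n(t_0)\to Z(t_0)$ in probability. By (4),

$$\sup_{[t_0,\tau+\eta]}|\hat Z^n-Z(\tau-)|\le4N\operatorname{osc}(x;t_0,\tau+\eta)+o_{\mathbb P}(1). \tag{10}$$

Take $\eta$ small and use (C1) and (C2). With probability tending to one, all $\bar\sigma$-queues of $\hat Z^n$ and all depths other than $D^\sigma_S$ are positive on this interval. So only $(\sigma,S)$ can cause the first price change there.

Take $t$ from (C3). If $\tau^n>t$, then $u^{n,\bar\sigma}$ is constant on $[t_0,t]$, and (5) gives

$$0\le D^\sigma_S(Z^n(t))=D^\sigma_S(Z^n(t_0))+[x_n^\sigma(S)]_{t_0}^t.$$

In the same way, $0=D^\sigma_S(Z(t_0))+[x^\sigma(S)]_{t_0}^\tau$. So the right side above converges in probability to $[x^\sigma(S)]_\tau^t<0$. Hence $\mathbb P(t_0<\tau^n\le\tau+\eta)\to1$. Letting $\eta\downarrow0$ here and in (10) finishes the proof. ∎

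To prove cleanliness we need a standard support estimate. We recall its proof by a barrier function.

**Lemma 9.** *Suppose $K^{-1}I\le\Sigma_t\le KI$, and let $\eta>0$. There is $c_0=c_0(K,N,\eta)>0$ with the following property. Let $\theta$ be a stopping time. Let $\lambda>0$ and a piecewise linear path $\gamma$, with $\gamma(0)=0$ and $|\gamma'|\le2$, be $\mathcal F_\theta$-measurable. Then the event*

$$G(\theta,\lambda,\gamma)=\Big\{\theta<\infty,\ \sup_{t\le2}\big|M(\theta+\lambda^2t)-M(\theta)-\lambda\gamma(t)\big|\le\eta\lambda/2\Big\}$$

*has conditional probability at least $c_0$ given $\mathcal F_\theta$, on $\{\theta<\infty\}$.*

*Proof.* Put $R(t)=\lambda^{-1}(M(\theta+\lambda^2t)-M(\theta))-\gamma(t)$ and $g=\eta^2/4-\|R\|_2^2$. While $g>0$, Itô's formula shows that the drift of $e^{Bt}g^2$ is at least

$$e^{Bt}\big(Bg^2-Cg+\eta^2/K\big),\qquad C=C(K,N,\eta).$$

This is nonnegative for a large constant $B$. Stopped when $g$ hits zero, $e^{Bt}g^2$ is thus a bounded submartingale on $[0,2]$. Since $g\le g(0)$, the conditional probability that $g$ stays positive on $[0,2]$ is at least $e^{-2B}$. ∎

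**Proposition 10.** *If $X$ is as in (A), and $z$ is regular and $\mathcal F_0$-measurable, then $(z,X)$ is almost surely clean.*

*Proof.* **Localization.** Let $T_K$ be the infimum of the times $t$ such that $K^{-1}I\le\Sigma\le KI$ fails on a subset of $[0,t]$ of positive measure. Then $T_K\uparrow\infty$. After $T_K$, replace the increments of $M$ by those of an independent Brownian motion. This does not affect cleanliness on $\{\tau<T_K\}$. We may therefore assume the bounds of Lemma 9. We use that lemma with $\eta=3^{-N}/(4N)$.

**A target at each scale.** Put

$$\rho(z)=\min_{\sigma,S}3^{|S|}D^\sigma_S(z),\qquad \theta_k=\inf\{t<\tau:\rho(Z(t))\le1/k\},$$

with $\inf\emptyset=\infty$. Then $\theta_k\uparrow\tau$, and $\theta_k<\tau$ when $\tau<\infty$.

At $\theta=\theta_k<\infty$, let $(\sigma,S)$ be the first minimizer in a fixed ordering. Put $\lambda=D^\sigma_S(Z(\theta))\in(0,1/k]$. By minimality, at time $\theta$

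$$\text{all depths are at least }3^{-N}\lambda,\qquad D^\sigma_{S'}\ge3\lambda\ \text{ for }\emptyset\ne S'\subsetneq S. \tag{11}$$

Let $\alpha_0=(\sigma,\min S)$, and define $\gamma$ as follows. On $[0,1]$, every coordinate outside $\{\sigma\}\times S$ rises linearly from $0$ to $2$, and the others stay at $0$. On $[1,2]$, coordinate $\alpha_0$ falls linearly from $0$ to $-2$, and the others stay fixed. Put $G_k=G(\theta,\lambda,\gamma)$.

**Following the target forces (C1) and (C2).** Suppose $\tau<\infty$. The increments of $A$ on $[\theta,\theta+2\lambda^2]$ are $o(\lambda)$ as $k\to\infty$. So for all large $k$, the event $G_k$ implies

$$|X(\theta+\lambda^2t)-X(\theta)-\lambda\gamma(t)|\le\eta\lambda\qquad(0\le t\le2). \tag{12}$$

Assume (12), and consider times $\theta+\lambda^2t<\tau$ with $t\le2$. For $\alpha\ne\alpha_0$ we have $d_\alpha(\theta,\theta+\lambda^2t)\le\eta\lambda$. The same holds for $\alpha_0$ when $t\le1$. Lemma 5 and (11) now give three facts.

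- For $t\le1$, every depth is at least $3^{-N}\lambda-2N\eta\lambda=3^{-N}\lambda/2$. Hence $\tau>\theta+\lambda^2$.
- For $1\le t\le2$, every $\bar\sigma$-queue is at least $2\lambda-(N+1)\eta\lambda\ge\lambda$.
- For $t\le2$, each $D^\sigma_{S'}$ is within $3^{-N}\lambda/2$ of $D^\sigma_{S'}(Z(\theta))+\lambda\gamma^\sigma(S')(t)$.

Apply the third fact in three cases. If $S'\not\subset S$, then $\gamma^\sigma(S')\ge0$, so $D^\sigma_{S'}\ge3^{-N}\lambda/2$. If $S'\subsetneq S$, then $D^\sigma_{S'}\ge3\lambda-2\lambda-\lambda/2$. If $S'=S$, the depth would be negative at $t=2$, so $\tau\le\theta+2\lambda^2$.

In $Z(\tau-)$, therefore, all $\bar\sigma$-queues are positive and only $(\sigma,S)$ can be exhausted. This is (C1) and (C2).

**Conclusion for (C1) and (C2).** Let $\mathcal B$ be the event that $\tau<\infty$ and (C1) or (C2) fails. We have shown that on $\mathcal B$ only finitely many $G_k$ occur. So $\mathbb P(\mathcal B\cap G_k)\to0$.

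The event $\mathcal B$ is determined by $\lim\theta_k$ and $\lim Z(\theta_k)$. By martingale convergence, $\pi_k=\mathbb P(\mathcal B\mid\mathcal F_{\theta_k})\to1_{\mathcal B}$ in $L^1$. Also $\pi_k=0$ on $\{\theta_k=\infty\}$. Lemma 9 gives

$$\mathbb P(\mathcal B\cap G_k)=\mathbb E[\pi_k1_{G_k}]+o(1)\ge c_0\,\mathbb P(\mathcal B)+o(1).$$

Hence $\mathbb P(\mathcal B)=0$.

**Condition (C3).** Let $\mathcal B'$ be the event that $\tau<\infty$, (C1) holds and (C3) fails. By right continuity of the filtration, $\mathcal B'\in\mathcal F_\tau$. Let $(\sigma,S)$ be the exhausted pair, let $\gamma(t)=-te_{(\sigma,\min S)}$, and put $G'_k=G(\tau,1/k,\gamma)$.

As in (12), for large $k$ the event $G'_k$ implies $[X^\sigma(S)]_\tau^{\tau+k^{-2}}<0$. So $\mathbb P(\mathcal B'\cap G'_k)\to0$. By Lemma 9 this probability is at least $c_0\mathbb P(\mathcal B')$. Hence $\mathbb P(\mathcal B')=0$. ∎

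## 6. Proof of Theorem 1

**(a)** Suppose that $\tau_{k-1}$ is a stopping time, and that $Z(\tau_{k-1})$ is regular and $\mathcal F_{\tau_{k-1}}$-measurable on $\{\tau_{k-1}<\infty\}$. On this event the shifted input satisfies the conditions on $X$ in (A), for the shifted filtration. By Propositions 7 and 10, the next epoch is uniquely defined and almost surely clean. If $\tau_k<\infty$, Lemma 4(ii) shows that $Z(\tau_k)$ is regular. This completes the induction.

It remains to exclude accumulation of price changes. Choose $\varepsilon>0$ with $\mathbb P(\chi(\xi_1)\ge\varepsilon)>0$. Almost surely there are infinitely many $k$ such that $\chi(\xi_l)\ge\varepsilon$ for all $l=k,\dots,k+N$.

Fix such a $k$ with $\tau_{k+N}<\infty$. Some country takes part in two of these $N+1$ price changes. Consider two successive ones in which it takes part. After the first, both its queues are at least $\varepsilon$. Just before the second, one of them is zero. At most $N$ epochs lie in between, and the intervening price changes do not alter these two queues. By (4),

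$$\varepsilon\le2N^2\operatorname{osc}(X;\tau_k,\tau_{k+N}).$$

If $\sup_k\tau_k<\infty$, the right side tends to zero by continuity of $X$. This is a contradiction.

**(b)** By Skorokhod's representation theorem, we may assume that the data converge almost surely. Condition on the data. By the proof of (a), we may then assume that they are deterministic, that all limiting epochs are clean, and that $\tau_k\to\infty$. Since $X$ is continuous, $X^n\to X$ locally uniformly.

Let $\tau^n_k$ be the time of the $k$-th microscopic price change, with $\tau^n_0=0$. We claim that for each $k$ with $\tau_k<\infty$,

$$(\tau^n_k,Z^n(\tau^n_k))\to(\tau_k,Z(\tau_k))\quad\text{in probability}, \tag{13}$$

and that $\mathbb P(\tau^n_{k+1}>\tau^n_k)\to1$. This holds for $k=0$.

Assume the claim for $k-1$. Along a further subsequence of any subsequence, the convergence is almost sure. The restarted states and shifted order flows then form an approximation of the input of the next limiting epoch. Condition on the past and apply Proposition 8. We obtain convergence in probability of $\tau^n_k$ and of the frozen path of that epoch. If $\tau_k<\infty$, the exhausted pairs also agree with probability tending to one.

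By continuity of $\Phi^{\sigma,S}$, the state just after the price change converges to the regular state $Z(\tau_k)$. At most one order remains to be processed at that instant, and it changes the state by $O(\Delta_n)$. With probability tending to one, it causes no further price change. This proves the claim for $k$.

Fix $T$ different from all $\tau_k$. Take the piecewise linear time change of $[0,T]$ that maps each $\tau_k<T$ to $\tau^n_k$ and fixes $T$. It is well defined with probability tending to one, and by (13) it converges uniformly to the identity. After this time change, convergence on the finitely many epochs gives $Z^n\to Z$ uniformly on $[0,T]$, in probability. Hence $(X^n,Z^n)\to(X,Z)$ in $J_1$, in probability. Integrating over the data proves (b). ∎

## 7. Proof of Theorem 2

### (a) Finite variation

By Theorem 1(a), it suffices to treat one epoch $[0,\tau)$. Localizing as in Proposition 10, assume $K^{-1}I\le\Sigma\le KI$ and $|A'|\le K$.

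Fix a rational $t_0$ and a pair $(\sigma,S)$. On the event that $t_0<\tau$ and $S$ lies in a zone, put

$$H(t)=D^\sigma_S(Z(t_0))+[X^\sigma(S)]_{t_0}^t\qquad(t\ge t_0),$$

and let $\varsigma$ be the first zero of $H$. Let $\Omega'$ be the event that $t_0<\tau<\infty$ and that, on $[t_0,\tau)$, all $\bar\sigma$-queues are positive and $m(Z)=H$. On $\Omega'$ we have $\varsigma=\tau$.

By (C1), (C2) and (5), countably many such events cover $\{\tau<\infty\}$ up to a null set. So it suffices to bound $L^\sigma$ on $\Omega'$.

The process $H$ has bounded drift and variance rate at least $1/K$. By Itô's formula, the drift of $\sqrt H$ before $\varsigma$ is at most $C-cH^{-3/2}$, with constants $c,C>0$. Since $\sqrt H\ge0$, stopping and monotone convergence give $\int_{t_0}^{\varsigma\wedge T}H^{-3/2}dt<\infty$ almost surely, for every $T>t_0$. In particular,

$$\int_{t_0}^\tau\frac{dt}{H(t)}<\infty\quad\text{on }\Omega'. \tag{14}$$

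Choose $\psi\in C^2[0,\infty)$ with $\psi(0)=0$, $\psi'(0)=1$, $0\le\psi'\le1$, and $\psi'=0$ on $[\vartheta,\infty)$. Put

$$\Psi=\sum_{i\in V}H\,\psi(Q^\sigma_i/H).$$

Then $0\le\Psi\le CH$. As a function of $(Q^\sigma,H)$, it has bounded first derivatives and second derivatives bounded by $C/H$.

Apply Itô's formula to $\Psi$ on $[t_0,\tau\wedge\varsigma)$. The integrals against $dX$ have bounded integrands, and (14) controls the second-order terms. So on $\Omega'$ these terms, and $\Psi$ itself, stay bounded as $t\uparrow\tau$. The only remaining term is

$$\sum_i\int_{t_0}^t\Big(1-\sum_jP^\sigma_{ij}(Z)\,\psi'(Q^\sigma_j/H)\Big)dL^\sigma_i.$$

On $\Omega'$ we have $H=m(Z)$, so (R4) shows that the integrand is at least $\vartheta$. Hence $L^\sigma(\tau-)$ is finite. The remaining assertions follow from (2) and (3), since $Y$ does not jump at price changes. ∎

### (b) Infinite variation

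Take the line $1-2-3$, with $\kappa_{12}=\kappa_{21}=100$ and $\kappa_{23}=\kappa_{32}=1$. Start with equal prices, $y=0$, $q^a_1=q^a_2=1$ and all other queues equal to $100$. Below, quantities without a superscript refer to the ask side.

With positive probability, $|X|\le2$ on $[0,1]$ in all six coordinates, and $X_1+X_2$ hits $-3$ before time $1$. Work on this event.

By (4), before $\tau\wedge1$ the four large queues and $r_{12},r_{21}$ all exceed $90$. So $u^b=0$, and only $(a,\{1,2\})$ can become exhausted. By (5), its depth is $3+X_1+X_2$. Hence $\tau<1$.

Put $v=r_{32}=1-u_1-u_2$ and $\Lambda=L_1+L_2$. Since $L_3=0$, we have $v\le1$. Rows $1$ and $2$ of the matrix (E3) both equal $(1,1,v)/(2+v)$. Thus

$$dv=-\frac{v}{2+v}\,d\Lambda,\qquad dY_1=dL_1-\frac{d\Lambda}{2+v}. \tag{15}$$

The first equation gives $v\ge e^{-\Lambda/2}$. Since $v(\tau-)=0$, it follows that $\Lambda(\tau-)=\infty$.

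Next we show that $d\Lambda$ does not charge $\{Q_1=Q_2=0\}$. This is an analogue of the boundary property in [RW]. Stop at $\theta_k\wedge1$, with $\theta_k$ as in Proposition 10. Then $(Q_1,Q_2)$ is a semimartingale whose martingale part is a stopped planar Brownian motion.

The function $(q_1^2+q_2^2+\epsilon)^{1/2}$ has gradient bounded by one and Laplacian at least $(q_1^2+q_2^2+\epsilon)^{-1/2}$. Apply Itô's formula and let $\epsilon\downarrow0$. With $R=Q_1+Q_2$, this gives $\int_0^{\theta_k\wedge1} dt/R<\infty$ almost surely. The local time of $R$ at zero, up to this stopping time, is therefore

$$\lim_{\epsilon\downarrow0}\frac2\epsilon\int1_{\{R<\epsilon\}}\,dt=0.$$

Since $R\ge0$, Tanaka's formula gives $\int1_{\{R=0\}}\,d(u_1+u_2)=0$. On our event, $d(u_1+u_2)=v(2+v)^{-1}d\Lambda$, with $v>0$ before $\tau$. Letting $k\to\infty$ proves the assertion.

Consequently $dL_1$ and $dL_2$ are mutually singular. By (15), $|dY_1|\ge d\Lambda/3$, so $Y_1$ has infinite variation on $[0,\tau]$.

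Finally, $Y_1$ has finite variation on $[0,t]$ for each $t<\tau$. If it were a semimartingale, its martingale part would vanish on $[0,\tau]$, and its variation there would be finite. So it is not a semimartingale. ∎

## 8. Proof of Proposition 3

Take the line $3-1-2-4$, with capacity $100$ in both directions on each edge. Start with equal prices, $y=0$, $q^a_1=q^a_2=1$ and all other queues equal to $100$.

An unfilled order goes to the first feasible country on a fixed list. The list of country $1$ is $(2,3,4)$, and that of country $2$ is $(1,4,3)$. The other lists are arbitrary. This rule satisfies (R1) and (R2).

Take random walk order flows that converge to a standard Brownian motion, and modify them as follows.

- For odd $n$, immediately before each market buy in country $2$, insert a market buy and then a limit sell in country $1$.
- For even $n$, do the same with countries $1$ and $2$ exchanged.

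This changes the flow by at most $\Delta_n$, so (A) holds.

Work on the event $\sup_{[0,1]}|X^n|\le3$. By Lemma 5, whose proof does not use (R3), the six large queues and the residual capacities of all three edges stay positive on $[0,1]$. So there is no price change.

For odd $n$, a market buy in country $2$ always finds the ask queue of country $1$ nonempty. Hence $Y^n_4=0$, and by (2),

$$Y^n_3=-(u^{n,a}_1+u^{n,a}_2)\le2+X^{n,a}_1+X^{n,a}_2.$$

For even $n$, symmetrically, $Y^n_3=0$. Now consider

$$\mathbb E\Big[\big(3-\sup_{[0,1]}|X^n|\big)^+\int_0^1|Y^n_3(t)|\,dt\Big].$$

It vanishes for even $n$. Along odd $n$, its lower limit is at least

$$\mathbb E\Big[\big(3-\sup_{[0,1]}|X|\big)^+\int_0^1\big(2+X^a_1(t)+X^a_2(t)\big)^-dt\Big]>0.$$

The functional is bounded, because the capacities bound $Y$. It is $J_1$-continuous at every pair of paths whose first component is continuous. Hence $(X^n,Z^n)$ has no limit in law. ∎
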